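\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\begin{center}
{\Large Very Special $T\bar{J}$ Deformations in String Theory with One Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.6cm}

\begin{abstract}
The known holographic duals of very special $T\bar J$ deformations are effective models, and their single trace versions have two times or an imaginary flux. We construct real, supersymmetric, geodesically complete ten-dimensional duals with one time. The single trace deformation is realized in type IIB supergravity for every Sasaki-Einstein five-manifold. A second background, with the same very special symmetry and twelve supercharges, is exact to all orders in $\alpha'$. The construction extends to an M-theory solution with four-dimensional $SIM(2)$ very special conformal symmetry. We also prove that a complete Riemannian internal space must have infinite volume, and that in supergravity a conserved $\bar J$ then requires Ramond-Ramond flux.
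\end{abstract}

\newpage

\section{Introduction}

The $T\bar J$ deformation of a two-dimensional conformal field theory is irrelevant and violates Lorentz invariance, yet it is solvable \cite{Guica}. It has a double trace holographic description by mixed boundary conditions \cite{BG} and a single trace description by a deformed string background \cite{CGK,AS}. Much is now known about its symmetries and correlation functions (see \cite{review} for a review).

Nakayama observed that a boost survives if $\bar J$ carries a real weight under a non-compact internal symmetry \cite{N1}. The resulting very special $T\bar J$ deformation has twisted Poincar\'e and scale invariance, but special conformal invariance of only one chirality. It is the two-dimensional analogue of the $SIM(2)$ version of very special relativity \cite{CG,N2}.

Holographic duals were proposed in \cite{N}, and a bottom-up model for the four-dimensional case in \cite{N3}. The embedding in a full string background was left open. The two single trace examples of \cite{N} show the difficulty: the internal space is either a second $AdS_3$, which brings a second time, or $H_3^+$, which needs an imaginary flux. Many real null deformations of AdS vacua are known, including supersymmetric ones \cite{MMT,BvR,JOY,N4,MNOT}, but they have compact internal spaces and preserve no boost.

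In this paper, we solve the embedding problem for the single trace deformation with real fields and one time. Our results are the following.
\begin{enumerate}
\item For every Sasaki-Einstein five-manifold there is a very special $T\bar J$ deformed solution of type IIB supergravity. The internal symmetry acts on a hyperbolic plane wrapped by D3-branes. For one choice of chirality all the supersymmetry of the undeformed vacuum survives.
\item There is a pure NS-NS background of the critical superstring with the very special symmetry and twelve supercharges, exact to all orders in $\alpha'$. The deforming operator has the quantum numbers of $T\bar J$, although its internal factor is not a conserved current.
\item Both backgrounds are geodesically complete and have no closed causal curves. The scalar wave equation gives real conformal weights at every momentum. In the first background the Kaluza-Klein spectrum at fixed non-zero charges is discrete, although the internal space is non-compact.
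\item There is a smooth solution of eleven-dimensional supergravity with $SIM(2)$ very special conformal symmetry.
\item Two features of these solutions cannot be avoided. With a complete Riemannian internal space of finite volume, the very special symmetry always enhances to the full conformal symmetry. With real NS-NS flux alone, no complete Riemannian internal space supports the charged current at leading order in $\alpha'$.
\end{enumerate}
The undeformed vacua \cite{MN,GKW}, the TsT transformation \cite{LM,Imeroni} and the exactness theorem for chiral null models \cite{HT} are taken from the literature.

Section 2 recalls the deformation and translates it into bulk language. Section 3 contains the constructions, and section 4 the two obstructions. We close with discussions in section 5.

\section{Very special $T\bar J$ deformation and its bulk counterpart}

Following \cite{N1,N}, we take $x^\pm=(t\pm x)/\sqrt2$ and let $T$ be the current of translations in $x^-$. The deformation $\mu\int T\bar J$ is very special when an internal generator $K$ obeys $i[K,\bar J]=\bar J$. The weight under $K$ then cancels the spin of $T\bar J$, so the sum of the boost and $K$ is unbroken.

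In the bulk we set the AdS radius to one and write
\begin{align}
ds^2_{AdS_3}=\frac{dz^2-2dx^+dx^-}{z^2}\ ,\qquad \ell=\partial_-\ ,\qquad \theta=\frac{dx^+}{z^2}\ ,\qquad e^z=\frac{dz}{z}\ .
\end{align}
The one-form dual to $\ell$ is $\ell^\flat=-\theta$, and $d\theta=2\theta\wedge e^z$. The right-moving $SL(2,\mathbb R)$ is generated by
\begin{align}
\partial_+\ ,\qquad x^+\partial_++\tfrac12z\partial_z\ ,\qquad \bar C=(x^+)^2\partial_++x^+z\partial_z+\tfrac12z^2\partial_-\ , \label{right}
\end{align}
and it preserves $\ell$ and $\theta$. The charge of $\bar J$ and the generator $K$ become Killing vectors $V$ and $K$ of the internal space $M$, with
\begin{align}
[K,V]=V\ . \label{KV}
\end{align}
By the very special symmetry we mean the algebra spanned by \eqref{right}, $\ell$ and the twisted boost
\begin{align}
N=x^-\partial_--x^+\partial_++K\ . \label{boost}
\end{align}

Consider the worldsheet Lagrangian $\mathcal L=E_{MN}\partial X^M\bar\partial X^N$ with $E=g+B$. The Noether current of $\ell$ has components $j=\partial X^ME_{MN}\ell^N$ and $\bar j=\ell^ME_{MN}\bar\partial X^N$, and we define $k,\bar k$ from $V$ in the same way. The single trace deformation is the flow
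\begin{align}
\partial_\mu\mathcal L=-(j\bar k-k\bar j)\ . \label{flow}
\end{align}
For the $AdS_3$ WZW model $\bar j=0$, and this is the prescription of \cite{CGK,AS,N}. In general \eqref{flow} is solved by the TsT transformation, which maps solutions of type II supergravity to solutions \cite{LM,Imeroni}. With $\Theta=\mu(\ell\otimes V-V\otimes\ell)$, it reads
\begin{align}
E\to E(1+\Theta E)^{-1}\ ,\qquad e^{2\Phi}\to\frac{e^{2\Phi}}{\det(1+\Theta E)}\ ,\qquad \hat F\to\hat F\pm\mu\,\iota_V\iota_\ell\hat F\ . \label{TsT}
\end{align}
Here $\hat F=e^{-B}\wedge\sum_pF_p$ is the closed Ramond-Ramond polyform, and the last sign depends on conventions. If $\iota_\ell B=0$, then $\Theta E\Theta=-\mu^2|V|^2\ell\otimes\ell$ and $(\Theta E)^3=0$. The series terminates:
\begin{align}
\delta(ds^2)=-2\mu\,\ell^\flat\,\iota_VB-\mu^2|V|^2(\ell^\flat)^2\ ,\qquad \delta B=-\mu\,\ell^\flat\wedge V^\flat\ ,\qquad\delta\Phi=0\ . \label{nullTsT}
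\end{align}

We will need to know that the left-moving special conformal transformation does not survive in some modified form. Suppose that a differential form (possibly tensor valued) is built covariantly from the background, and that its kernel contains $\ell$ and is orthogonal to $\ell$. Then $\ell$ spans the only null line in the kernel, so every symmetry generator $X$ obeys $[X,\ell]=c\,\ell$ for some function $c$. Since $\ell$ and $c\,\ell$ are both Killing, $\ell_{(M}\partial_{N)}c=0$, and $c$ is constant. Thus $\ell$ spans an ideal of the symmetry algebra and belongs to no $sl(2,\mathbb R)$ subalgebra. We call this the kernel criterion.

Let us also settle a question left open in \cite{N}. To keep the metric real for $M=H_3^+$, it was suggested there to add $\theta_\alpha(\partial x^\alpha\,\bar k+k\,\bar\partial x^\alpha)$, where $k$ and $\bar k$ are chiral currents of $H_3^+$. For a perturbation $a_\alpha\partial x^\alpha\,\bar k+k\,\tilde a_\alpha\bar\partial x^\alpha$, the linearized beta functions are the Maxwell-Chern-Simons equations on $AdS_3$,
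\begin{align}
d\star da=\pm2\,da\ ,\qquad d\star d\tilde a=\mp2\,d\tilde a\ .
\end{align}
The signs are opposite because worldsheet parity reverses the flux. Since $d\theta\neq0$, the choice $a=\tilde a=\theta$ cannot solve both. This deformation is therefore not marginal even at first order, and we need a different internal space.

\section{String realization of very special $T\bar J$ deformation}

\subsection{five-form background}

Let $X_5$ be a compact Sasaki-Einstein manifold with metric $ds^2_{KE}+\eta^2$, Reeb vector $\xi$ and $d\eta=2J_{KE}$. Let $(u,y)$ be coordinates on the upper half plane $H_2$, and define
\begin{align}
e^1=\frac{\sqrt3}{2}\frac{du}{y}\ ,\quad e^2=\frac{\sqrt3}{2}\frac{dy}{y}\ ,\quad e^3=\frac32\Big(\eta-\frac{du}{3y}\Big)\ ,\quad J=\frac94J_{KE}\ .
\end{align}
D3-branes wrapped on $H_2$ give the $(0,2)$ supersymmetric vacuum \cite{MN,GKW}
\begin{align}
ds^2&=ds^2_{AdS_3}+ds^2_M\ , & ds^2_M&=(e^1)^2+(e^2)^2+(e^3)^2+\tfrac94ds^2_{KE}\ ,\nonumber\\
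F_5&=(1+\star)\,\mathrm{vol}_3\wedge\omega\ , & \omega&=\tfrac83e^{12}+\tfrac23J\ , \label{seed}
\end{align}
with constant axion and dilaton. We write $\mathrm{vol}_3=\epsilon z^{-3}dx^+\wedge dx^-\wedge dz$. The sign $\epsilon=\pm1$ decides which chirality of this vacuum we call left-moving. From $de^3=-\frac23e^{12}+\frac43J$, the Ricci tensor of $M$ is diagonal, with $R_{11}=R_{22}=-\frac{14}{9}$, $R_{33}=2$ and the remaining entries $\frac{16}{9}$.

One usually divides $H_2$ by a discrete group. We do not, and so
\begin{align}
V=\partial_u\ ,\qquad K=-u\partial_u-y\partial_y
\end{align}
are symmetries obeying \eqref{KV}. Together with $(u^2-y^2)\partial_u+2uy\partial_y-\frac23y\,\xi$, they generate an internal $SL(2,\mathbb R)$ acting on a complete Riemannian space. We have $|V|^2=1/y^2$, and the deformation gives
\begin{align}
ds^2&=\frac{dz^2-2dx^+dx^-}{z^2}-\mu^2\frac{(dx^+)^2}{z^4y^2}+ds^2_M\ ,\nonumber\\
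B&=\mu\frac{dx^+}{z^2}\wedge\Big(\frac{du}{y^2}-\frac{3\eta}{4y}\Big)\ ,\qquad
F_3=2\epsilon\mu\,\frac{dx^+\wedge dz\wedge dy}{z^3y^2}\ , \label{IIB}
\end{align}
with $F_5$, the axion and the dilaton unchanged.

Let us verify the field equations directly. Both three-forms are exact and have the shape
\begin{align}
X=\theta\wedge(e^z\wedge\alpha+\beta)\ , \label{shape}
\end{align}
where $\alpha$ and $\beta$ are forms on $M$. Hence $H^2=F_3^2=H\cdot F_3=0$ and $H\wedge F_3=0$, so the scalar equations and the Bianchi identities hold. The three-dimensional volume form is unchanged, so $F_5$ remains self-dual. Absorbing the string coupling into the Ramond-Ramond fields, we are left with
\begin{align}
\nabla^PH_{PMN}&=-\tfrac16F_{MNPQR}F^{PQR}\ ,\qquad \nabla^PF_{PMN}=\tfrac16F_{MNPQR}H^{PQR}\ , \label{three}\\
R_{MN}&=\tfrac1{96}F_{MPQRS}F_N{}^{PQRS}+\tfrac14H_{MPQ}H_N{}^{PQ}+\tfrac14F_{MPQ}F_N{}^{PQ}\ . \label{Ein}
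\end{align}
Using $\sqrt{-g}=z^{-3}\sqrt{g_M}$ and $\iota_\ell\mathrm{vol}_3=-\epsilon\,\theta\wedge e^z$, we find for any form \eqref{shape}
\begin{align}
\nabla^PX_{PMN}&=\big[\theta\wedge\big(2\alpha-\mathrm{div}\beta+(\mathrm{div}\alpha)e^z\big)\big]_{MN}\ ,\nonumber\\
\tfrac16F_{MNPQR}X^{PQR}&=\epsilon\big[\theta\wedge\big(\iota_\alpha\omega+\langle\beta,\omega\rangle e^z\big)\big]_{MN}\ ,\nonumber\\
X_{MPQ}X_N{}^{PQ}&=2\big(|\alpha|^2+|\beta|^2\big)\theta_M\theta_N\ ,
\end{align}
where $(\mathrm{div}\beta)_j=\nabla^i\beta_{ij}$ and $\langle\beta,\omega\rangle=\frac12\beta^{ij}\omega_{ij}$. For $H$ we have $\alpha=2\mu V^\flat$ and $\beta=-\mu\,dV^\flat$, with
\begin{align}
yV^\flat=\tfrac{\sqrt3}{2}e^1-\tfrac12e^3\ ,\qquad y\,dV^\flat=\tfrac73e^{12}+\tfrac1{\sqrt3}e^{23}-\tfrac23J\ ,
\end{align}
and the Killing equation gives $\mathrm{div}V^\flat=0$ and $(\mathrm{div}\,dV^\flat)_j=-2R_{jk}V^k$. For $F_3$ we have $\beta=0$ and $\alpha=-2\epsilon\mu\,d(1/y)=4\epsilon\mu\,e^2/(\sqrt3y)$. On functions of $y$, the Laplacian is $\Delta_M=\frac43y^2\partial_y^2$. Substituting, both sides of the first and of the second equation in \eqref{three} equal, respectively,
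\begin{align}
\frac{32\mu}{3\sqrt3\,y}\,\theta\wedge e^1\qquad\text{and}\qquad \frac{\epsilon\mu}{y}\,\theta\wedge\Big(\frac{8}{\sqrt3}e^2-\frac{16}{3}e^z\Big)\ .
\end{align}
Finally, adding $-W\theta^2$ to the metric, with $W$ a function on $M$, changes $R^M{}_N$ by exactly $\frac12(\Delta_MW+8W)\ell^M\ell_N$. It does not change the five-form term of \eqref{Ein} with one index raised. For $W=\mu^2/y^2$, the Einstein equation becomes
\begin{align}
\frac12(8+8)\frac{\mu^2}{y^2}=\frac12\Big(4+\frac{20}{3}\Big)\frac{\mu^2}{y^2}+\frac12\cdot\frac{16}{3}\frac{\mu^2}{y^2}\ ,
\end{align}
where the two terms on the right come from $H$ and $F_3$. This holds, so \eqref{IIB} is a solution for all real $\mu$.

The solution is invariant under \eqref{right}, under $\ell$, and under the twisted boost
\begin{align}
(x^+,x^-,u,y)\to(\lambda x^+,\lambda^{-1}x^-,\lambda u,\lambda y)\ .
\end{align}
For $\mu\ne0$ the kernel criterion applies to $F_3$, so there is no left-moving special conformal generator.

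T-duality preserves the Killing spinors whose spinorial Lie derivative along the dualized direction vanishes \cite{KLMO}. Hence TsT preserves those invariant under $V$ and $\ell$. The internal Killing spinor of \eqref{seed} spans a complex line preserved by $K$ and $V$, and the commutator $V=[K,V]$ acts trivially on a line. The four real supercharges form two doublets of one $SL(2,\mathbb R)$ factor of the $AdS_3$ isometry and are singlets of the other. For one sign of $\epsilon$, $\ell$ lies in the second factor and all four survive. For the other sign, the two Poincar\'e supercharges survive.

The untwisted boost rescales $\mu$ and acts trivially on functions independent of $x^\pm$. Every polynomial scalar invariant therefore has its undeformed value. The five-form flux through $X_5$ is also unchanged, and we may take the radius large and the string coupling small as usual.

\subsection{exact NS-NS background}

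We will see in section 4.2 that \eqref{KV} is impossible with real NS-NS flux. The very special symmetry, however, only needs a worldsheet operator with the right weight under $K$. Take the level $k$ vacuum $AdS_3\times S^3\times T^3\times\mathbb R$. Let $Y^1,Y^2,Y^3$ be flat coordinates on $T^3$, with $Y^3$ of period $2\pi$, and let $Y^4\in\mathbb R$. We set $K=\partial/\partial Y^4$ and consider, up to the overall factor $k$,
\begin{align}
\mathcal L&=\frac{\partial z\bar\partial z-2\partial x^+(\bar\partial x^--\mu A_i\bar\partial Y^i)}{z^2}+\partial Y^i\bar\partial Y^i+\mathcal L_{S^3}\ ,\nonumber\\
A&=e^{Y^4}\big(\cos Y^3\,dY^1+\sin Y^3\,dY^2\big)\ , \label{NS}
\end{align}
with constant dilaton. The deformation is built from $\theta$ and $A$, whose weights under $N$ are $-1$ and $+1$. It therefore has the quantum numbers of the very special $T\bar J$ deformation and preserves the very special symmetry. The field strength
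\begin{align}
F=dA=-e^{Y^4}\big[\cos Y^3(dY^{14}+dY^{23})+\sin Y^3(dY^{24}+dY^{31})\big]
\end{align}
is self-dual, and hence $\partial_iF^{ij}=0$. Related fluxes appear in the pp-waves of \cite{RT}.

Horowitz and Tseytlin \cite{HT} showed the following. Consider the model
\begin{align}
h(X)^{-1}\partial x^+\big(\bar\partial x^-+2a_I(X)\bar\partial X^I\big)+\partial X^I\bar\partial X^I\ ,\qquad \Phi=\Phi_0+b_IX^I-\tfrac12\log h\ ,
\end{align}
with constant $b_I$. In a suitable scheme it is conformal to all orders in $\alpha'$, in both the bosonic string and the superstring, provided that
\begin{align}
\partial^2h=2b^I\partial_Ih\ ,\qquad \partial_I(da)^{IJ}=2b_I(da)^{IJ}\ .
\end{align}
Its central charge is that of the linear dilaton $b_I$.

After rescaling $x^-$, \eqref{NS} is such a model times the $S^3$ WZW model. Here $X^I=(\rho,Y^i)$ with $\rho=\log z$, $h=e^{2\rho}$, $b=d\rho$ and $a\propto\mu A$. Both conditions hold and the dilaton is constant. The central charge is $(\frac{21}{2}+\frac6k)+(\frac92-\frac6k)=15$ for every $\mu$. Thus \eqref{NS} is a critical superstring background to all orders in $\alpha'$.

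To count supersymmetries, use the frame $e^+=\theta$, $e^-=dx^--\mu A$, $e^z$, $e^i=dY^i$. Apart from the $S^3$ term,
\begin{align}
H=-d(e^+\wedge e^-)=-2e^+\wedge e^z\wedge e^--\mu\,e^+\wedge F\ .
\end{align}
The gravitino equations involve the two connections with torsion $\pm H$. Solving $de_A+\Omega_{AB}\wedge e^B=\mp\iota_AH$, their non-zero components outside $S^3$ are
\begin{align}
&\Omega_{+-}=2e^z\ ,\qquad \Omega_{-z}=2e^+\ ,\qquad \Omega_{ij}=-\mu F_{ij}e^+\ ,\nonumber\\
&\Omega'_{+z}=2e^-\ ,\qquad \Omega'_{+i}=\mu F_{ij}e^j\ .
\end{align}
At $\mu=0$ each connection admits eight Killing spinors of definite chirality in the $Y^i$ directions. Reflecting $Y^3$ in $A$ if necessary, the eight for $\Omega$ are annihilated by $F_{ij}\Gamma^{ij}$, so they remain parallel. Four of the eight for $\Omega'$ are annihilated by $\Gamma^+$, and they also remain parallel. The dilatino equation changes by a multiple of $\Gamma^+F_{ij}\Gamma^{ij}$, which annihilates both sets. Twelve supercharges therefore survive.

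The $AdS_3$ and $S^3$ parts of $\Omega$ are independent of $\mu$ and flat. Its only curvature is $\mu\,\theta\wedge(dF_{ij}-2F_{ij}e^z)$, to which the kernel criterion applies. Again there is no left-moving special conformal generator for $\mu\neq0$.

\subsection{causality and Kaluza-Klein spectrum}

Both metrics have the form
\begin{align}
ds^2=ds^2_{AdS_3}+2\theta\mathcal A-W\theta^2+ds^2_M\ , \label{common}
\end{align}
with $M$ complete and Riemannian. We have $(\mathcal A,W)=(0,\mu^2/y^2)$ in \eqref{IIB} and $(\mu A,0)$ in \eqref{NS}. We extend them beyond the Poincar\'e patch with the coordinates used for Schr\"odinger spaces in \cite{BHR}:
\begin{align}
x^+=\tan\tau\ ,\qquad z=\frac{r}{\cos\tau}\ ,\qquad x^-=v+\frac{r^2}{2}\tan\tau\ .
\end{align}
Then $ds^2_{AdS_3}=(dr^2-2d\tau dv)/r^2-d\tau^2$, $\ell=\partial_v$, $\theta=d\tau/r^2$ and $\theta\wedge e^z=\theta\wedge dr/r$. The metric and the field strengths are smooth for all real $\tau,v$ and all $r>0$.

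Along a future directed causal curve, $g(\ell,\dot\gamma)=-\dot\tau/r^2\leq0$, with equality only if $\dot\gamma$ is parallel to $\ell$. A closed causal curve would thus run along the non-compact direction $v$, which is impossible.

The geodesic Hamiltonian $\mathcal H$ is given by
\begin{align}
2\mathcal H=r^2p_r^2-2r^2p_\tau p_v+r^4p_v^2+\mathcal E\ ,\qquad \mathcal E=|p_M+p_v\mathcal A|^2+Wp_v^2\ ,
\end{align}
and $p_\tau$, $p_v$ and $\mathcal E$ are separately conserved. Since $W\geq0$, the speed on $M$ is at most $\sqrt{\mathcal E}$. Moreover $(\dot r/r)^2=2\mathcal H-\mathcal E+2r^2p_\tau p_v-r^4p_v^2$ is bounded above as a function of $r$. In any finite affine interval, $\log r$ and the position on $M$ therefore stay in compact sets, and then $\dot\tau$ and $\dot v$ are bounded. Both space-times are geodesically complete.

Now consider a minimally coupled massless scalar proportional to $e^{-ipx^-}$. The wave equation on \eqref{common} separates into an $AdS_3$ equation whose mass squared is an eigenvalue of
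\begin{align}
m^2=-(\nabla_M-ip\mathcal A)^2+p^2W\ . \label{mass}
\end{align}
The right-moving weight obeys $4\bar h(\bar h-1)=m^2$. The operator \eqref{mass} is non-negative on $L^2(M)$, so $\bar h$ is real for all $\mu$ and $p$. In the two-time background of \cite{N}, by contrast, $W=0$ and $\mathcal A$ is a null Killing form. There \eqref{mass} shifts $m^2$ by a term linear in $\mu pq$, with $q$ the charge of $\bar J$, which is not bounded below.

For \eqref{IIB} we can go further. Take a harmonic $\mathcal Y$ on $X_5$ with $-\Delta\mathcal Y=\Lambda\mathcal Y$ and $\xi\mathcal Y=3i\nu\mathcal Y$. On functions proportional to $e^{iqu}\mathcal Y$,
\begin{align}
m^2=\frac49\Lambda+\frac43\Big[-y^2\partial_y^2+(qy+\nu)^2\Big]+\frac{\mu^2p^2}{y^2}\ .
\end{align}
Setting $y=e^\sigma/|q|$ and removing a factor $y^{1/2}$ from the wave function, we obtain
\begin{align}
\bar h_n=\frac12+\sqrt{\frac\Lambda9+\frac{1+E_n}{3}}\ ,
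\end{align}
where $E_n$ are the eigenvalues on $L^2(\mathbb R)$ of
\begin{align}
-\partial_\sigma^2+(e^\sigma+\nu\,\mathrm{sgn}\,q)^2+\kappa^2e^{-2\sigma}\ ,\qquad \kappa=\frac{\sqrt3}{2}|\mu pq|\ . \label{Mathieu}
\end{align}
The coupling enters only through the twisted Lorentz invariant $\mu pq$. At $\kappa=0$ the potential tends to a constant as $\sigma\to-\infty$, which gives the continuum of $H_2$. For $\kappa>0$ it diverges at both ends, so the spectrum is purely discrete. The deformation confines the charged modes in the non-compact direction $y$.

For $\nu=0$, a shift of $\sigma$ turns \eqref{Mathieu} into the modified Mathieu operator $-\partial_\sigma^2+2\kappa\cosh2\sigma$. From $\cosh2\sigma\geq1+2\sigma^2$ we get $E_n\geq2\kappa+2\sqrt\kappa(2n+1)$. The term linear in $\mu pq$ now comes with an absolute value.

\subsection{four dimensions}

The same mechanism works for the $\mathcal N=1$ vacuum of M5-branes on $H_2$ \cite{MN}. This is a smooth warped product of $AdS_5$ with an $S^4$ bundle over $H_2$, with a purely internal flux $G_4$. It depends on $(u,y)$ only through $du/y$ and $dy/y$, so $K$ and $V$ are again symmetries. Let $U$ be a generator of its flavor $SU(2)$, which commutes with both. We claim that
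\begin{align}
\delta(ds^2_{11})&=-2\mu\,\ell^\flat\zeta-\mu^2\big(|V|^2|U|^2-(V\cdot U)^2\big)(\ell^\flat)^2\ ,\qquad \zeta=\iota_K\iota_V\iota_UG_4\ ,\nonumber\\
\delta G_4&=-\mu\,d(\ell^\flat\wedge V^\flat\wedge U^\flat) \label{M}
\end{align}
is a finite deformation that solves eleven-dimensional supergravity. Indices are lowered with the undeformed metric.

Where $U=\partial_\varphi$ is non-zero, reduce to type IIA by
\begin{align}
ds^2_{11}=e^{-2\Phi/3}ds^2_{10}+e^{4\Phi/3}(d\varphi+C_1)^2\ ,\qquad G_4=F_4+H\wedge(d\varphi+C_1)\ .
\end{align}
The closed form $\iota_V\iota_UG_4=-\iota_VH$ has weight one under $K$, so Cartan's formula gives $d\zeta=-\iota_VH$. Since also $\iota_V\zeta=\iota_U\zeta=0$, we may locally choose a $V$-invariant $B$ with $\iota_VB=\zeta$ and apply \eqref{nullTsT}.

The lowest Ramond-Ramond form with a leg along $\ell$ is $F_6\propto\iota_U\star G_4$. Write $\star G_4=\mathrm{vol}_{AdS_5}\wedge\varpi$, where $\varpi$ is closed and invariant. The function $\iota_V\iota_U\varpi$ is then constant. It also has weight one under $K$, so it vanishes. By \eqref{TsT}, $\hat F_2$ and $\hat F_4$ are unchanged, which means $\delta G_4=d[\delta B\wedge(d\varphi+C_1)]$. Rewriting this and \eqref{nullTsT} with the eleven-dimensional metric gives \eqref{M}. These expressions are smooth at the zeros of $U$, so the field equations hold there by continuity.

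The solution preserves every $AdS_5$ isometry that commutes with $\ell$: four translations, $E(2)$, one dilatation and one special conformal transformation. It also preserves the twisted boost \eqref{boost}. These generate the $SIM(2)$ very special conformal algebra of \cite{N2,N3}. The flux contains a non-zero multiple of $\theta\wedge e^z\wedge V^\flat\wedge U^\flat$ and no other term with $e^z$. Its kernel thus contains $\ell$ and is orthogonal to $\ell$ wherever $U\neq0$, and the kernel criterion excludes enhancement to the full conformal algebra.

\section{Obstructions}

\subsection{internal space of finite volume}

Consider a Lorentzian space-time fibered over the Poincar\'e patch of $AdS_3$, with connected, complete, Riemannian fibers. The background consists of the metric and any collection of tensor fields. Assume that the five very special generators lift, with the same commutators, to symmetries of the background. We prove the following.

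\emph{If the fibers have finite volume for some smooth positive measure invariant under these symmetries, the background is locally a warped product with $AdS_3$, and all fields are invariant under $so(2,2)$.}

The measure may be the one that defines the three-dimensional Newton constant. Unlike the related result \cite{CF} for one compact extra dimension, the statement assumes the chiral conformal symmetry but needs no energy condition or field equation. The recurrence argument below is a familiar tool for group actions on Lorentzian manifolds \cite{Zimmer}.

The base point $o=(x^\pm=0,\,z=1)$ is fixed by the boost $N$ and the null rotation $n=\bar C-\frac12\ell$, with $[N,n]=-n$. Their lifts are Killing vectors of the fiber $M_o$, and their flows exist for all times because $M_o$ is complete. Let $S$ be a tensor on $M_o$ of real weight $w\neq0$ under $N$. The flow of $N$ rescales $|S|$ and preserves the measure. The disjoint sets $\{e^i\leq|S|<e^{i+1}\}$, $i\in\mathbb Z$, therefore have equal measure. The total measure is finite, so each has measure zero, and $S=0$. In particular, the lift of $n$ vanishes on $M_o$.

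Along $M_o$, identify the orthogonal complement of the fiber with the tangent space of the base at $o$. An invariant tensor is then a sum $\sum_aS_a\otimes t_a$, where the $S_a$ are tensors on $M_o$ and the $t_a$ form a basis of base tensors of definite boost weight. Invariance under $N$ gives $S_a$ the opposite weight, so only weight zero terms are present. Since $n$ acts trivially on $M_o$, invariance under $n$ says that the base part is annihilated by a null rotation. In a finite dimensional representation of $so(1,2)$, such a vector of weight zero is a singlet. The algebra is transitive on the base, so invariant tensors have only singlet components at every point.

Neither one-forms nor two-forms in three dimensions contain a singlet. The curvature of the horizontal distribution is an invariant two-form on the base with values in vertical vectors, so it vanishes. The horizontal derivative of each singlet component is an invariant one-form on the base with values in vertical tensors, so it vanishes too. In product coordinates, every field is therefore a sum of invariant $AdS_3$ tensors times fixed tensors on the fiber. This proves the claim.

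\subsection{pure NS-NS flux}

Consider a real vacuum without Ramond-Ramond flux, with string frame metric $e^{2a}ds^2_{AdS_3}+ds^2_M$ and with $M$ connected, complete and Riemannian. The internal part of the leading order equation $R_{MN}+2\nabla_M\nabla_N\Phi=\frac14H_{MPQ}H_N{}^{PQ}$ is
\begin{align}
R_{ij}+\nabla_i\nabla_jf=3\,\partial_ia\,\partial_ja+\tfrac14H_{ikl}H_j{}^{kl}\geq0\ ,\qquad f=2\Phi-3a\ , \label{BE}
\end{align}
where $R_{ij}$ is the Ricci tensor of $M$. We prove the following, with no bound on the dilaton, the warp factor or the curvature.

\emph{If $K$ and $V$ are Killing vectors of $M$ with $[K,V]=V$, and $V$ preserves $df$, then $V=0$.}

The idea is that \eqref{KV} forces exponential volume growth, in the spirit of \cite{Milnor}. On the other hand, \eqref{BE} forbids it, by a version of the estimate for steady Ricci solitons in \cite{MS}.

Killing vectors commute in one dimension, so let $d=\dim M\geq2$. Suppose that $V(o)\neq0$ at some point $o$. Denote the flows of $V$ and $K$ by $\varphi_s$ and $\psi_t$. From \eqref{KV},
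\begin{align}
\varphi_s^*K=K-sV\ ,\qquad \psi_{-t}\varphi_s\psi_t=\varphi_{e^ts}\ .
\end{align}
The first relation gives $|K|(\varphi_so)=|K-sV|(o)\to\infty$ as $|s|\to\infty$. Since $|K|$ is bounded on bounded sets, there is an $s_0$ with $\mathrm{dist}(o,\varphi_so)>4$ for $|s|\geq s_0$. The second relation and the triangle inequality give, for positive integers $j$,
\begin{align}
\mathrm{dist}(o,\varphi_{js_0}o)\leq2|K(o)|\log j+s_0|V(o)|\ .
\end{align}
Let $\mathcal U_j$ be the union of the unit balls around $\varphi_{s_0}o,\dots,\varphi_{js_0}o$. They are disjoint and isometric, so
\begin{align}
\mathrm{vol}\,\mathcal U_j=j\,\mathrm{vol}\,B(o,1)\ ,\qquad \mathcal U_j\subset B(o,R_j)\ ,\qquad R_j=C(1+\log j)\ . \label{lower}
\end{align}
Here and below $C$ denotes constants independent of $j$.

For the upper bound, note that the curvature and $|df|$ are bounded within distance two of the orbit $\{\varphi_so\}$, because both are invariant under $\varphi_s$. Take $x\in\mathcal U_j$ outside the cut locus of $o$, at distance $D>3$ from $o$. Along the minimizing geodesic from $o$ to $x$, let $\mathcal J(r)$ be the volume density in polar coordinates and let $m=(\log\mathcal J)'=\Delta r$. The Riccati inequality and \eqref{BE} give
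\begin{align}
m'+\frac{m^2}{d-1}\leq-R_{ij}\dot\gamma^i\dot\gamma^j\leq f''\ . \label{Ric}
\end{align}
On $[0,1]$ and $[D-1,D]$ the geodesic is within distance two of the orbit, so $|f'|\leq C$ there. The Laplacian and volume comparison theorems near $o$ give $m(1)\leq C$ and $\mathcal J(1)\leq C$. The function $\mathrm{dist}(o,\cdot)+\mathrm{dist}(x,\cdot)$ is smooth and minimal at interior points of the geodesic, so its Laplacian is non-negative there. Laplacian comparison near $x$ then gives $m(D-1)\geq-C$.

Integrating \eqref{Ric} and using the Cauchy-Schwarz inequality, we obtain
\begin{align}
\int_1^{D-1}m^2\,dr\leq C\ ,\qquad \int_1^{D-1}m\,dr\leq C\sqrt D\ .
\end{align}
By \eqref{Ric}, $m-f'$ is non-increasing, so $m\leq C$ on $[D-1,D]$ as well. Hence $\mathcal J(D)\leq Ce^{C\sqrt D}$. The cut locus has measure zero, and integration in polar coordinates yields
\begin{align}
\mathrm{vol}\,\mathcal U_j\leq CR_j\,e^{C\sqrt{R_j}}\ .
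\end{align}
The right side grows more slowly than $j$, contradicting \eqref{lower}. This proves the claim.

Winding currents do not help. They correspond to closed one-forms $\alpha$ on $M$, and a closed form of weight one under $K$ is exact, $\alpha=d\iota_K\alpha$. The second time and the imaginary flux in \cite{N} are thus not accidents of the examples. At leading order in $\alpha'$, a real vacuum with a complete Riemannian internal space and a charged current of either kind must carry Ramond-Ramond flux, as \eqref{seed} does. The model \eqref{NS} escapes because $A$ is neither Killing nor closed.

\section{Discussions}

We have shown that single trace very special $T\bar J$ deformations have real, supersymmetric, causal and geodesically complete ten-dimensional realizations, and that the very special symmetry can be realized to all orders in $\alpha'$. There is no conflict with the enhancement theorems of \cite{Polchinski,HS}. They assume a local two-dimensional theory with finite correlation functions of the energy-momentum tensor, whereas our internal spaces have infinite volume and the central charge diverges. Section 4.1 shows that this is the only possibility with a complete Riemannian internal space.

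The usual dictionary for TsT transformations \cite{LM} suggests a microscopic dual of \eqref{IIB}. It is the four-dimensional gauge theory associated with $X_5$, topologically twisted on $\mathbb R^{1,1}\times H_2$, with the light-like noncommutativity $[x^-,u]\propto i\mu$. In flat space, light-like noncommutativity is compatible with unitarity \cite{AGM} and realizes only the smallest version of very special relativity \cite{ST}. On $H_2$ the rescaling of $u$ is part of an isometry, which restores the boost. We have not derived this duality independently.

Some questions remain. The solutions \eqref{IIB} and \eqref{M} are established in supergravity only. The spectrum of section 3.3 is that of a minimally coupled scalar, and we have not analyzed the coupled fluctuations of all the fields. It would be interesting to recover the eigenvalues of \eqref{Mathieu} from the gauge theory, and to find the string spectrum of \eqref{NS}.

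\end{document}
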